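\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,lmodern,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cond}{Condition (C)}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\GP}{\mathcal{G}_{\mathcal{P}}}
\newcommand{\Gn}{\mathbf{G}^{(n)}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\Sample}{\mathrm{Sample}}

\title[Subgraph densities via a signed modular decomposition]{Subgraph densities and scaling limits of random graphs via a signed modular decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider uniform labeled graphs whose modular decomposition uses only prime graphs from a given family. Under an analytic condition on this family, Lenoir estimated the expected number of induced copies of every graph, and obtained convergence to a Brownian cographon. We give a short proof of both results, and correct the multiplicative constant for graphs that are not cographs.

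The proof gives signed weights to complete and edgeless graphs. This removes all constraints between adjacent nodes of the decomposition tree, and the required generating series then follow from a chain rule.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Every graph can be built from single vertices by disjoint unions, joins and substitutions into prime graphs. The canonical way of doing so is its modular decomposition. Restricting the prime graphs that may be used defines a class of graphs; allowing none of them gives the cographs.

Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot \cite{cographs} and, independently, Stufler \cite{stufler} proved that a large uniform cograph converges to a random graphon, the Brownian cographon. Lenoir \cite{lenoir} extended this to a wide range of families of prime graphs. He also found the asymptotic expected number of copies of every fixed graph, including those whose density tends to zero.

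The main difficulty in \cite{lenoir} is to count decomposition trees with marked leaves. A union node cannot be the child of a union node, and likewise for joins, so a tree cannot be cut into independent pieces without tracking the types of the nodes along each cut. The aim of this article is to show that this bookkeeping can be avoided altogether.

\subsection{Main results}

Let $\cP$ be a family of prime graphs closed under isomorphism, and let $\GP$ be the class of graphs whose modular decomposition uses only prime graphs of $\cP$. Let $P$ be the exponential generating series of $\cP$, let $R_0\in[0,+\infty]$ be its radius of convergence, and put
\[
\Lambda(w)=P(e^w-1)+e^w-1-w .
\]
We work under the hypothesis of \cite{lenoir}, which holds for instance whenever $\cP$ has finitely many isomorphism types.

\begin{cond}
We have $R_0>0$, and the limit of $\Lambda'(w)$ as $w$ increases to $\log(1+R_0)$ belongs to $(1,+\infty]$.
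\end{cond}

Let $\Gn$ be uniform among the graphs of $\GP$ on $[n]=\{1,\dots,n\}$. We write $|H|$ for the number of vertices of a graph $H$, and $\Occ_H(G)$ for the number of injections $V(H)\to V(G)$ that preserve both adjacency and non-adjacency. If $Q_1,\dots,Q_r$ are the prime graphs in the modular decomposition of $H$, listed with multiplicity, set
\[
\beta(H)=\frac12\sum_{j=1}^r\bigl(|Q_j|-2\bigr).
\]
The two statements below are Theorems 1.1 and 1.2 of \cite{lenoir}.

\begin{thm}\label{thm:occ}
Assume Condition (C). For every graph $H$, as $n\to\infty$,
\[
\mathbb{E}\bigl[\Occ_H(\Gn)\bigr]\sim K_H\,n^{|H|-\beta(H)},
\]
where $K_H$ is given by \eqref{eq:KH}. We have $K_H>0$ if and only if each $Q_j$ is an induced subgraph of a member of $\cP$. Otherwise $K_H=0$ and $\Occ_H$ vanishes identically on $\GP$.
\end{thm}

\begin{thm}\label{thm:graphon}
Assume Condition (C). The graphon of $\Gn$ converges in distribution to the Brownian cographon $\mathbf{W}^p$, where $p\in(0,1)$ is given by \eqref{eq:p}.
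\end{thm}

Our value of $p$ is that of \cite{lenoir}, and so is $K_H$ when $H$ is a cograph. For other graphs the printed constant needs a correction; see Remark~\ref{rem:constant}.

\subsection{Discussion on earlier proofs}

The argument of \cite{lenoir} follows a method developed for permutations in \cite{permutons} and for cographs in \cite{cographs}. It introduces trees with a blossom and computes their series according to the root and to the parent of the blossom. It then cuts a marked tree into ten kinds of pieces, and sums over the possible types of its branching nodes \cite[Sections 4 and 5]{lenoir}. A second method, used for cographs in \cite{stufler} and for permutations in \cite{decorated}, obtains limiting densities from local limit theorems for the skeleton of a conditioned Galton--Watson tree.

We need neither of these constructions. From \cite{lenoir,permutons} we keep the notion of expanded tree (Lemma~\ref{lem:expanded}, reproved here) and the final use of singularity analysis. The results that we quote are Gallai's theorem, two textbook theorems of analytic combinatorics and, for Theorem~\ref{thm:graphon} only, the standard descriptions of graphon convergence and of $\mathbf{W}^p$.

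\subsection{Proof strategy}

We allow a disconnected graph to be cut into any number $j\geq2$ of unions of components, and give such a cut the weight $(-1)^j(j-1)!$. These weights add up to $1$. After doing the same for joins, the series $T$ of $\GP$ satisfies a single equation $T=z+A(T)$, and this equation holds graph by graph. We can therefore differentiate it ``with respect to a graph $H$''. The series of the graphs with a marked copy of $H$ comes out as
\[
T_H=\sum_{\tau}(T')^{N(\tau)}\prod_{v}A_{\dec(v)}(T),
\]
a finite sum over the substitution trees $\tau$ of $H$, where $N(\tau)$ is the number of nodes of $\tau$. At the singularity only $T'$ blows up, so the trees with the most nodes dominate.

The tools behind this formula are classical. Up to sign, the weights are values of the M\"obius function of the partition lattice \cite{rota}. The use of a signed logarithm to invert the species of cographs appears in Gessel and Li \cite{gesselli}. Our chain rule is a version, for graph substitution, of Fa\`a di Bruno's formula. The contribution of this article is to combine them while keeping track of an induced subgraph.

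\subsection{Outline of the paper}

\begin{itemize}
\item Sections~\ref{sec:modular} and~\ref{sec:graphons} contain the background on modular decomposition and on graphons.
\item Section~\ref{sec:exact} proves the formula for $T_H$.
\item Section~\ref{sec:asymptotic} describes its factors near the singularity.
\item Section~\ref{sec:main} deduces Theorems~\ref{thm:occ} and~\ref{thm:graphon}.
\end{itemize}

\section{Background on modular decomposition}\label{sec:modular}

\subsection{Modules and quotients}

Graphs are finite, simple, labeled and, unless stated otherwise, nonempty. We write $G[M]$ for the subgraph induced on $M$, and $\oplus_q$ and $\ominus_q$ for the complete and edgeless graphs on $q$ vertices.

A \emph{module} of $G$ is a nonempty set $M$ of vertices such that each vertex outside $M$ is adjacent to all of $M$ or to none of it. A graph is \emph{prime} if it has at least three vertices and no modules other than the singletons and the whole vertex set.

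A \emph{modular partition} of $G$ is a partition $\pi$ of $V(G)$ into modules. Two blocks are then joined by all possible edges or by none, which defines the \emph{quotient} $G/\pi$, a graph with vertex set $\pi$. Giving a graph together with a modular partition is the same as giving a partition, an arbitrary graph on each block, and an arbitrary graph on the set of blocks.

\begin{thm}[Gallai \cite{gallai}]\label{thm:gallai}
A graph $G$ with at least two vertices satisfies exactly one of the following:
\begin{enumerate}
\item[(i)] $G$ is disconnected;
\item[(ii)] the complement of $G$ is disconnected;
\item[(iii)] $G$ has a modular partition with prime quotient.
\end{enumerate}
In case (iii) this partition is unique.
\end{thm}

The \emph{canonical partition} of $G$ is the partition into components in case (i), into components of the complement in case (ii), and the unique partition with prime quotient in case (iii). Note that the modular partitions with edgeless quotient are exactly the partitions into unions of components. Hence a quotient $\ominus_q$ with $q\geq2$ occurs only in case (i). Similarly, a quotient $\oplus_q$ with $q\geq 2$ occurs only in case (ii).

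\subsection{Substitution trees and expanded trees}

\begin{dfn}
A \emph{substitution tree} of a graph $H$ is a single leaf if $|H|=1$. Otherwise it is obtained by choosing a modular partition $\pi$ of $H$ with at least two blocks, and attaching a substitution tree of each $H[M]$, $M\in\pi$, to a root decorated with $H/\pi$.

Trees are non-plane, and their leaves are the vertices of $H$. We write $\dec(v)$ for the decoration of an internal node $v$, and $N(\tau)$ for the number of nodes of $\tau$, leaves included. A substitution tree is \emph{expanded} if each decoration is prime or has two vertices.
\end{dfn}

Choosing the canonical partition at every step gives the \emph{modular decomposition tree} of $H$. By definition, $H\in\GP$ when all its prime decorations $Q_1,\dots,Q_r$ are in $\cP$. Its other internal nodes are complete or edgeless; let $d_1,\dots,d_s$ be their numbers of children. Let $b_\oplus$ be the sum of $d_i-1$ over the complete nodes, $b_\ominus$ the same sum over the edgeless nodes, and $D(H)=\prod_i(2d_i-3)!!$. Counting the leaves gives
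\begin{equation}\label{eq:leaves}
|H|-1=b_\oplus+b_\ominus+\sum_{j=1}^r\bigl(|Q_j|-1\bigr).
\end{equation}

\begin{lem}\label{lem:expanded}
The graph $H$ has exactly $D(H)$ expanded trees. The decorations of each of them are $Q_1,\dots,Q_r$, together with $b_\oplus$ copies of $\oplus_2$ and $b_\ominus$ copies of $\ominus_2$. Each has
\[
m(H):=2|H|-1-2\beta(H)
\]
nodes, and every other substitution tree of $H$ has fewer nodes.
\end{lem}

\begin{proof}
We use induction on $|H|$, the case $|H|=1$ being trivial. In case (iii) of Theorem~\ref{thm:gallai}, the root of an expanded tree must carry the canonical partition. In case (i), it must split the $d$ components into two groups, and the same goes for every group that still has several components. An expanded tree is then an arbitrary binary tree on the components, with $d-1$ nodes $\ominus_2$, followed by an expanded tree of each component. There are $(2d-3)!!$ such binary trees. Case (ii) is symmetric. This gives the first two claims, and the number of nodes is $|H|+b_\oplus+b_\ominus+r$, which equals $m(H)$ by \eqref{eq:leaves}.

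If a tree is not expanded, some decoration $Q$ has a module $B$ with $2\leq|B|<|Q|$. Gathering the children in $B$ under a new node gives a substitution tree of $H$ with one more node. Since $N(\tau)\leq2|H|-1$ always holds, repeating this step ends at an expanded tree.
\end{proof}

\section{Background on graphons}\label{sec:graphons}

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. The space of graphons carries the cut distance, graphons at distance zero being identified, and a graph is viewed as a graphon through its adjacency matrix; see \cite{lovasz}. For a possibly random graphon $\mathbf{W}$, the graph $\Sample_k(\mathbf{W})$ on $[k]$ is obtained by drawing independent uniform points $X_1,\dots,X_k$ in $[0,1]$ and joining $i$ and $j$ with probability $\mathbf{W}(X_i,X_j)$, independently for all pairs.

\begin{thm}[Diaconis and Janson {\cite[Theorem 3.1]{dj}}]\label{thm:dj}
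Random graphs $\mathbf{H}^{(n)}$ of size $n$ converge in distribution to a random graphon $\mathbf{W}$ if and only if, for every $k$ and every graph $H$ on $[k]$,
\[
n^{-k}\,\mathbb{E}\bigl[\Occ_H(\mathbf{H}^{(n)})\bigr]\longrightarrow\mathbb{P}\bigl(\Sample_k(\mathbf{W})=H\bigr).
\]
\end{thm}

The law of the Brownian cographon $\mathbf{W}^p$ is characterized by its samples \cite[Section 4]{cographs}. Take one of the $(2k-3)!!$ non-plane binary trees with leaf set $[k]$ uniformly at random, where $(-1)!!=1$. Decorate its internal nodes independently, with $\oplus_2$ with probability $p$ and with $\ominus_2$ otherwise. Then $\Sample_k(\mathbf{W}^p)$ is distributed as the graph having this substitution tree.\footnote{As in \cite{lenoir}, $p$ denotes the probability of a join. Both random graphs are invariant under relabeling, so it makes no difference whether they are compared as labeled or unlabeled graphs.} By Lemma~\ref{lem:expanded}, for a graph $H$ on $[k]$,
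\begin{equation}\label{eq:sample}
\mathbb{P}\bigl(\Sample_k(\mathbf{W}^p)=H\bigr)=
\begin{cases}
\dfrac{D(H)\,p^{b_\oplus}(1-p)^{b_\ominus}}{(2k-3)!!}&\text{if }\beta(H)=0,\\[2mm]
0&\text{otherwise.}
\end{cases}
\end{equation}

\section{Graphs in $\GP$: exact enumeration}\label{sec:exact}

All series in this section are formal, and Condition (C) is not used.

\subsection{A signed decomposition}

A \emph{weight} is a real function on nonempty graphs that is invariant under isomorphism. The \emph{composition} of two weights is the weight
\[
(f\circ h)(G)=\sum_{\pi}f(G/\pi)\prod_{M\in\pi}h(G[M]),
\]
where $\pi$ runs over all modular partitions of $G$. Let $g$ be the indicator of $\GP$, let $\delta$ be the indicator of the one-vertex graphs, and set
\[
a(Q)=\begin{cases}
1&\text{if }Q\in\cP,\\
(-1)^{q}(q-1)!&\text{if $Q$ is $\oplus_q$ or $\ominus_q$ with }q\geq2,\\
0&\text{otherwise.}
\end{cases}
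\]

\begin{lem}\label{lem:signed}
We have $g=\delta+a\circ g$.
\end{lem}

\begin{proof}
Both sides equal $1$ on a single vertex. Let $|G|\geq2$. In case (iii) of Theorem~\ref{thm:gallai}, only the canonical partition can contribute to $(a\circ g)(G)$, and its term is $g(G)$ by the definition of $\GP$.

In case (i), the partitions with $a(G/\pi)\neq0$ are the groupings of the $d\geq2$ components into $j\geq2$ blocks. A union of components is in $\GP$ if and only if each of these components is, so $\prod_{M\in\pi}g(G[M])=g(G)$ for all such $\pi$. There are $d!\,[x^d](e^x-1)^j/j!$ groupings into $j$ blocks. Since $\sum_{j\geq2}(-y)^j/j=y-\log(1+y)$, their total weight is
\[
d!\,[x^d]\sum_{j\geq2}\frac{(-1)^j}{j}(e^x-1)^j=d!\,[x^d]\,(e^x-1-x)=1.
\]
Case (ii) is the same, with the components of the complement.
\end{proof}

\subsection{A chain rule}

An \emph{$n$-extension} of a graph $H$ is a graph on the disjoint union $V(H)\sqcup[n]$ that induces $H$ on $V(H)$. For a weight $f$, define
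\[
f_H(z)=\sum_{n\geq0}\frac{z^n}{n!}\sum_{G\text{ an $n$-extension of }H}f(G).
\]
We allow $H=\varnothing$, with $f(\varnothing)=0$; then $f_\varnothing$ is the exponential generating series of $f$. Every graph on $k+n$ vertices induces exactly one graph on $k$ specified vertices, so
\begin{equation}\label{eq:derivative}
\sum_{H\text{ on }[k]}f_H=f_\varnothing^{(k)}.
\end{equation}
In particular $f_H=f_\varnothing'$ when $|H|=1$. If $|H|=k$, the $n!/(n-k)!$ injections $V(H)\to[n]$ all play the same role, whence
\begin{equation}\label{eq:occ}
[z^{n-k}]f_H=\frac1{n!}\sum_{G\text{ on }[n]}f(G)\,\Occ_H(G).
\end{equation}

\begin{lem}\label{lem:chain}
For all weights $f,h$ we have $(f\circ h)_\varnothing=f_\varnothing(h_\varnothing)$ and, for every graph $H$,
\[
(f\circ h)_H=\sum_{\pi}f_{H/\pi}(h_\varnothing)\prod_{M\in\pi}h_{H[M]},
\]
where $\pi$ runs over the modular partitions of $H$.
\end{lem}

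\begin{proof}
The left-hand side counts pairs $(G,\rho)$, where $G$ is an extension of $H$ and $\rho$ is a modular partition of $G$. Let $\pi$ be the partition that $\rho$ induces on $V(H)$; it is a modular partition of $H$. Fix $\pi$, and fix the number $j$ of blocks of $\rho$ that avoid $V(H)$. Number these blocks from $1$ to $j$, at the cost of a factor $1/j!$. Once the new vertices are distributed among the blocks, the pair $(G,\rho)$ amounts to the following independent choices:
\begin{itemize}
\item for each $M\in\pi$, an extension of $H[M]$ on the block containing $M$, counted by $h_{H[M]}$;
\item a nonempty graph on each of the $j$ other blocks, each counted by $h_\varnothing$;
\item the quotient, which is any $j$-extension of $H/\pi$, of total weight $j!\,[x^j]f_{H/\pi}(x)$.
\end{itemize}
By the product rule for exponential series, these pairs contribute
\[
\bigl([x^j]f_{H/\pi}(x)\bigr)\,h_\varnothing^{\,j}\prod_{M\in\pi}h_{H[M]}.
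\]
It remains to sum over $j$ and $\pi$. For $H=\varnothing$ the same argument applies, with $\pi$ empty.
\end{proof}

\subsection{Graphs with a given induced subgraph}

We write $T_H$, $A_H$ and $P_H$ for the series attached to $g$, to $a$ and to the indicator of $\cP$, and we omit the index when $H=\varnothing$. By \eqref{eq:occ}, $P_H$ is the series called $\Occ_{H,\cP}$ in \cite{lenoir}. The definition of $a$ gives
\begin{equation}\label{eq:A}
A(x)=P(x)+2\bigl(x-\log(1+x)\bigr).
\end{equation}
A complete graph has exactly one complete $n$-extension, and other graphs have none; the same holds for edgeless graphs. Hence, for $|Q|=q\geq2$,
\begin{equation}\label{eq:AQ}
A_Q(x)=\begin{cases}
P_Q(x)+\dfrac{(-1)^q(q-1)!}{(1+x)^q}&\text{if $Q$ is complete or edgeless},\\[2mm]
P_Q(x)&\text{otherwise.}
\end{cases}
\end{equation}

\begin{thm}\label{thm:formula}
We have $T=z+A(T)$ and, for every graph $H$,
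\begin{equation}\label{eq:formula}
T_H=\sum_{\tau}(T')^{N(\tau)}\prod_{v}A_{\dec(v)}(T),
\end{equation}
where $\tau$ runs over the substitution trees of $H$ and $v$ over the internal nodes of $\tau$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:chain} to $g=\delta+a\circ g$. For the empty graph we get $T=z+A(T)$, and therefore
\begin{equation}\label{eq:Tprime}
T'\,\bigl(1-A'(T)\bigr)=1.
\end{equation}
If $|H|=1$, then $T_H=T'$, as claimed. If $|H|\geq2$, then $\delta_H=0$, and the partition with one block contributes $A'(T)\,T_H$. Moving this term to the left and using \eqref{eq:Tprime}, we find
\[
T_H=T'\sum_{\pi:\,|\pi|\geq2}A_{H/\pi}(T)\prod_{M\in\pi}T_{H[M]}.
\]
This is the recursion that defines substitution trees, so \eqref{eq:formula} follows by induction.
\end{proof}

\section{Graphs in $\GP$: asymptotic enumeration}\label{sec:asymptotic}

From now on we assume Condition (C). The series $\Lambda(w)=w^2/2+\cdots$ has nonnegative coefficients and converges for $|w|<\log(1+R_0)$. So there is a unique $\kappa\in(0,\log(1+R_0))$ with $\Lambda'(\kappa)=1$. Set
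\[
K=e^\kappa-1\in(0,R_0),\qquad R=\kappa-\Lambda(\kappa)>0,\qquad \sigma=P''(K)+\frac{2}{(1+K)^2}.
\]
By \eqref{eq:derivative}, each $P_Q$ is dominated coefficientwise by a derivative of $P$, so it converges for $|x|<R_0$. We evaluate $A$ and $A_Q$ through the closed forms \eqref{eq:A} and \eqref{eq:AQ}. Note that
\begin{equation}\label{eq:change}
x-A(x)=w-\Lambda(w)\qquad\text{for }x=e^w-1 .
\end{equation}
Differentiating once and twice at $w=\kappa$ gives $A'(K)=1$ and $A''(K)=\sigma=\Lambda''(\kappa)/(1+K)^2$.

The numbers $A_{\oplus_2}(K)$ and $A_{\ominus_2}(K)$ are positive by \eqref{eq:AQ}, and their sum is $A''(K)=\sigma$. They are thus equal to $p\sigma$ and $(1-p)\sigma$, where
\begin{equation}\label{eq:p}
p=\frac{1+(1+K)^2P_{\oplus_2}(K)}{\Lambda''(\kappa)}\in(0,1).
\end{equation}

A \emph{$\Delta$-domain} is a set $\{z:\ |z|<R',\ z\neq R,\ |\arg(z-R)|>\phi\}$ with $R'>R$ and $0<\phi<\pi/2$. Limits as $z\to R$ are taken in such a domain. We use two standard results.

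\begin{itemize}
\item \emph{Smooth implicit-function schema} \cite[Theorem VII.3]{fs}. Suppose that $\Lambda(w)=\sum_{j\geq2}\lambda_jw^j$ has nonnegative coefficients, that $\lambda_2>0$, and that $\Lambda'(\kappa)=1$ at a point $\kappa>0$ interior to the disc of convergence. Put $R=\kappa-\Lambda(\kappa)$. Then the series $U$ defined by $U=z+\Lambda(U)$ and $U(0)=0$ has positive coefficients in all degrees $n\geq1$ (hence is aperiodic), satisfies $U(R)=\kappa$, and extends analytically to a $\Delta$-domain, in which
\begin{equation}\label{eq:U}
\kappa-U(z)\sim\sqrt{2(R-z)/\Lambda''(\kappa)}\qquad(z\to R).
\end{equation}
\item \emph{Transfer theorem} \cite[Corollary VI.1]{fs}. If $F$ is analytic in a $\Delta$-domain and $F(z)\sim c\,(1-z/R)^{-\alpha}$ as $z\to R$, with $c,\alpha>0$, then $[z^n]F\sim c\,R^{-n}n^{\alpha-1}/\Gamma(\alpha)$.
\end{itemize}

\begin{prop}\label{prop:singular}
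There is a $\Delta$-domain in which $T'$ and all the series $A_Q(T)$ with $|Q|\geq2$ are analytic. As $z\to R$,
\[
A_Q(T(z))\to A_Q(K)\qquad\text{and}\qquad T'(z)\sim(2\sigma R)^{-1/2}\,(1-z/R)^{-1/2}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:change} and Theorem~\ref{thm:formula}, the series $U=\log(1+T)$ satisfies $U=z+\Lambda(U)$, so the schema applies to it. We have $|U|\leq\kappa$ for $|z|\leq R$, and $U(z)\to\kappa$ as $z\to R$. By continuity and compactness, we may decrease $R'$ so that $|U|<\log(1+R_0)$ on the whole $\Delta$-domain. There $T=e^U-1$ is analytic, with $|T|<R_0$ and $1+T\neq0$, and $T(z)\to K$ as $z\to R$. The claims about $A_Q(T)$ now follow from \eqref{eq:AQ}. Finally, \eqref{eq:Tprime} and \eqref{eq:U} give
\[
\frac1{T'}=A'(K)-A'(T)\sim\sigma\,(K-T)\sim\sigma\,(1+K)(\kappa-U)\sim\sqrt{2\sigma(R-z)}.\qedhere
\]
\end{proof}

\section{Main results}\label{sec:main}

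Let $H$ be a graph with $k$ vertices and write $\beta=\beta(H)$. With the notation of Sections~\ref{sec:modular} and~\ref{sec:asymptotic}, the constant of Theorem~\ref{thm:occ} is
\begin{equation}\label{eq:KH}
K_H=\frac{\sqrt{\pi}\;D(H)\,p^{b_\oplus}(1-p)^{b_\ominus}}{2^{k-1-\beta}\,\Gamma\!\left(k-\beta-\frac12\right)}\;\prod_{j=1}^r\frac{P_{Q_j}(K)\,R^{|Q_j|/2-1}}{\sigma^{|Q_j|/2}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:occ}]
Suppose first that some $Q_j$ is an induced subgraph of no member of $\cP$. Then $P_{Q_j}=0$, so $K_H=0$. Being prime, $Q_j$ has only one substitution tree, and \eqref{eq:formula} gives $T_{Q_j}=(T')^{|Q_j|+1}P_{Q_j}(T)=0$. Thus no graph of $\GP$ contains $Q_j$ as an induced subgraph. But $H$ does: take one leaf below each child of the corresponding node. Hence $\Occ_H$ vanishes on $\GP$.

Otherwise every $P_{Q_j}(K)$ is positive, and so is $K_H$. By Proposition~\ref{prop:singular}, the finite sum \eqref{eq:formula} is analytic in a $\Delta$-domain, and the term of $\tau$ is $O\bigl(|1-z/R|^{-N(\tau)/2}\bigr)$. By Lemma~\ref{lem:expanded}, the expanded trees dominate. With $m=m(H)=2k-1-2\beta$, we obtain
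\[
T_H(z)\sim c\,(2\sigma R)^{-m/2}(1-z/R)^{-m/2},\qquad
c=D(H)\,p^{b_\oplus}(1-p)^{b_\ominus}\sigma^{b_\oplus+b_\ominus}\prod_{j=1}^rP_{Q_j}(K)>0.
\]
Now use \eqref{eq:occ}, and apply the transfer theorem to $T_H$ and to $T'$:
\[
\mathbb{E}\bigl[\Occ_H(\Gn)\bigr]=\frac{[z^{n-k}]T_H}{[z^n]T}=\frac{n\,[z^{n-k}]T_H}{[z^{n-1}]T'}
\sim\frac{\sqrt{\pi}\;c\,R^{k-1}}{(2\sigma R)^{(m-1)/2}\,\Gamma(m/2)}\;n^{(m+1)/2}.
\]
The exponent of $n$ is $k-\beta$. By \eqref{eq:leaves},
\[
\frac{m-1}2=k-1-\beta=b_\oplus+b_\ominus+\sum_{j=1}^r\frac{|Q_j|}2,
\]
and $R^\beta=\prod_jR^{|Q_j|/2-1}$, so the constant is \eqref{eq:KH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphon}]
Let $H$ be a graph on $[k]$. By Theorem~\ref{thm:occ}, $n^{-k}\,\mathbb{E}[\Occ_H(\Gn)]$ tends to $0$ if $\beta(H)>0$, and to $K_H$ if $\beta(H)=0$. In the latter case $r=0$, and since $2^{k-1}\Gamma(k-\frac12)=(2k-3)!!\sqrt{\pi}$, we have $K_H=D(H)\,p^{b_\oplus}(1-p)^{b_\ominus}/(2k-3)!!$. In both cases the limit is \eqref{eq:sample}, and Theorem~\ref{thm:dj} concludes the proof.
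\end{proof}

\begin{rem}\label{rem:constant}
In terms of $\Lambda$, the factor attached to a prime node $Q$ in \eqref{eq:KH} is
\[
P_Q(K)\,\frac{(1+K)^{|Q|}\,R^{|Q|/2-1}}{\Lambda''(\kappa)^{|Q|/2}},
\qquad\text{whereas \cite[Theorem 6.2]{lenoir} has}\qquad
P_Q(K)\,\frac{R^{|Q|-2}}{\Lambda''(\kappa)^{|Q|/2}}.
\]
The difference comes from two slips in the last computations of the arXiv version of \cite{lenoir}. The powers of $1+K$ carried by the prime nodes in its Corollary 5.10 are missing from its Corollary 5.11. Also, the proof of its Theorem 6.2 produces $R^{\beta(H)}$, while the statement has $R^{2\beta(H)}$. Neither slip affects the exponent of $n$, the criterion for $K_H>0$, or the graphon limit.

For example, let $\cP$ consist of the paths on four vertices, and let $H$ be one of them. Then $P_H=1$ and $T_H=(T')^5=1+10z+\cdots$. The ten $1$-extensions are obtained by adding an isolated vertex, a dominating vertex, or one of eight possible twins. In this case $K_H=R/(3\sigma^2)$.
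\end{rem}

\end{document}
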